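\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\te}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Regular algebras with two generators]
{Regular algebras with two generators and scalar Nakayama automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Artin-Schelter regular algebras of dimension four with two
generators whose Nakayama automorphism is a scalar and whose relations are in
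general position. Such an algebra is either Calabi-Yau with a central element
of degree three, or it lies in one of six new one-parameter families, indexed
by the primitive seventh roots of unity. We show that the very general members
of these families are regular noetherian domains, with only scalar graded
automorphisms and with no normal elements of degree one, two, or three.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the Artin-Schelter regular algebras of global dimension
four which are generated by two elements of degree one. Regular algebras were
introduced in \cite{AS}, and in dimension three they were classified there and
in \cite{ATV1}. In dimension four the classification is a central open problem
of noncommutative projective geometry, see \cite{LPWZ} and the survey
\cite{Ro}. It is open already for two generators. A noetherian algebra of this
kind has the form
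\[ A = k\langle x,y\rangle/(f,g), \]
with $f$ of degree three and $g$ of degree four, and it is said to be of type
$(12221)$.

The results on these algebras are organized by the action of the Nakayama
automorphism on the generators. Lu, Palmieri, Wu and Zhang \cite{LPWZ} used
the $A_\infty$-structure on the Yoneda algebra to classify them under
genericity conditions, among them that this action has two distinct
eigenvalues. They found four families, all $\mathbb{Z}^2$-graded. Shen, Zhou
and Lu \cite{SZL} treated the case of a Jordan block and found one more. In the
remaining case the Nakayama automorphism is a scalar, so it gives no extra
grading or filtration to work with. This case contains every algebra without
symmetries. Examples of it come from the normal extensions of cubic
three-dimensional algebras constructed by Cassidy \cite{Ca} and by Chirvasitu,
Kanda and Smith \cite{CKS}. Each algebra of type $(12221)$ in these four papers
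has a nonscalar graded automorphism or a normal element of degree three.

\medskip

We solve the scalar case for relations in general position. This is an explicit
Zariski open condition: the commutative image of $f$ has three distinct roots,
and each of them has multiplicity at most two in the point scheme. The answer
has two parts. If the Nakayama automorphism is the identity, the algebra has a
central element of degree three, as the known examples suggest. Otherwise the
Nakayama automorphism has order seven, and the cubic relation is
\[ xy^2-(\la^2+\la^3)yxy+\la^5y^2x+x^2y+b\,xyx+\la\, yx^2 \]
for a primitive seventh root of unity $\la$ and a parameter $b$. The quartic
relation is determined by this, and we write it down.

We then show that the second case occurs. For all but countably many $b$, and
also for $b=1$, these relations define a regular noetherian domain. It has no
nonscalar graded automorphism and no normal element of degree one, two, or
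three, and it is not an Ore extension. Moreover every nearby regular algebra is
of the same kind, so it cannot be deformed to any of the examples above. Its
regularity comes from characteristic seven. There the root of unity becomes
$1$, and the algebra becomes the homogenization of a PBW-deformation of a cubic
three-dimensional algebra.

\medskip

We should say what is not done here. We do not obtain the full classification
of type $(12221)$, since we do not treat relations in special position. Also
there is a countable set of algebraic values of $b$ for which we do not decide
whether the algebra is regular.

\medskip

The paper is arranged as follows. Section 1 has the definitions and the two
main theorems. In Section 2 we extract a single equation for $f$ and $g$ from
the $A_\infty$-structure on the Yoneda algebra. Section 3 studies this equation
at each of the three roots, and Section 4 solves it for the cubic relation
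above. The classification is proved in Section 5 and the regularity in
Section 6.

\section{Regular algebras with two generators}

\subsection{Definitions}

Let $k$ be an algebraically closed field of characteristic zero, $V$ a vector
space with basis $x,y$, and $T$ its tensor algebra. An algebra $A=T/(f,g)$ with
$f$ in $V^{\te 3}$ and $g$ in $V^{\te 4}$ is {\it regular of type $(12221)$} if
it is Artin-Schelter regular and the minimal resolution of $k$ has the form
\begin{equation}\label{Res}
0 \to A(-7)\to A(-6)^2\to A(-3)\oplus A(-4)\to A(-1)^2\to A .
\end{equation}
By \cite[Lemma 1.3, Prop. 1.4]{LPWZ} this covers all noetherian regular
algebras of dimension four which are minimally generated by two elements of
degree one. The algebra determines $f$ up to a scalar, and $g$ up to a scalar
and an element of $Vf+fV$.

The bimodule $\Ext^4_{A^e}(A,A^e)$ is, up to shift, $A$ twisted by a graded
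automorphism \cite[Lemma 1.2]{RRZ}. This is the {\it Nakayama automorphism},
and $A$ is {\it Calabi-Yau} when it is the identity. We call a graded
automorphism {\it scalar} if it acts on $V$ by a scalar.

\medskip
\noindent {\bf Notation.} The coefficient of a word $w$ in a tensor $h$ is
written $h_w$. We also consider $h$ as a multilinear form on $V^*$. For a point
$P$ of $\PP^1=\PP(V^*)$ we write $h(P)$ for $h(P,\ldots,P)$, and
$f(P,\cdot,\cdot)$ and so on for the contractions of $f$.

\medskip

Let $\Phi$ be the image of $f$ in $S^3(V)$. Let $\Gamma\subseteq(\PP^1)^5$ be
the scheme of truncated point modules of length six. It is defined by the five
equations
\[ f(P_j,P_{j+1},P_{j+2})=0,\ \ j=0,1,2,\qquad
   g(P_j,\ldots,P_{j+3})=0,\ \ j=0,1. \]
For a root $P$ of $\Phi$, let $m(P)$ be the length of the local ring of
$\Gamma$ at $(P,\ldots,P)$. It is zero if $g(P)\neq 0$, and it may be infinite.
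We say that the relations are {\it in general position} if $\Phi$ has three
distinct roots and $m(P)\leq 2$ for each of them.

\begin{remark}
When $\Gamma$ is finite it has length seventeen \cite{CK}. So the condition on
$m$ holds for instance when $\Gamma$ consists of at least sixteen distinct
points. We do not assume that $\Gamma$ is finite.
\end{remark}

\subsection{The main theorems}

Let $\la$ be a primitive seventh root of unity and $b$ an element of $k$. We
define $E(\la,b)=T/(f,g)$ by
\begin{align}
f&=xyy-(\la^2+\la^3)\,yxy+\la^5\,yyx+xxy+b\,xyx+\la\,yxx, \label{Ef}\\
g&=(b+\la^3+\la^5)\,g'+\la(1-\la)(1+\la^2)^2\,g'', \label{Eg}
\end{align}
where
\begin{align*}
g'={}&(1+\la)(yxyy-\la^2yyxy)+\la(1-\la^4)\,yxxy\\
 &+\la(1+\la^2)(yxyx-\la^2xyxy-\la\, xyxx+\la^4xxyx),\\
g''={}&yxxy+xyyx-\la^3yxyx-\la^4xyxy .
\end{align*}

\begin{theorem}\label{ThmClass}
Let $A$ be regular of type $(12221)$, with scalar Nakayama automorphism and
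relations in general position. Then one of the following holds.

a. The algebra $A$ is Calabi-Yau and has a nonzero central element of degree
three.

b. The Nakayama automorphism has order seven, and $A$ is isomorphic to
$E(\la,b)$ for some $\la$ and $b$.
\end{theorem}

Call $b$ {\it admissible} if $k$ has a valuation ring $(\OO,\mm)$ of residue
characteristic seven with $b$ in $1+\mm$. Integers congruent to $1$ modulo
seven are admissible. So is every $b$ which is transcendental over
$\mathbb{Q}$: take the $7$-adic Gauss valuation in the variable $(b-1)/7$ and
extend it to $k$.

\begin{theorem}\label{ThmReg}
Let $b$ be admissible and $A=E(\la,b)$.

a. The algebra $A$ is a noetherian domain, regular of type $(12221)$, and its
relations are in general position.

b. All graded automorphisms of $A$ are scalar, and its Nakayama automorphism
has order seven. Distinct pairs $(\la,b)$ with $b$ admissible give
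nonisomorphic graded algebras.

c. There is no nonzero normal element in $A_1$, $A_2$, or $A_3$, and $A$ is not
a graded Ore extension of a connected graded algebra.
\end{theorem}

\begin{corollary}\label{CorOpen}
For admissible $b$, the pair (\ref{Ef}), (\ref{Eg}) has a Zariski neighbourhood
in $V^{\te 3}\times V^{\te 4}$ in which every pair defining a regular algebra
of type $(12221)$ defines one of the algebras $E(\la',b')$.
\end{corollary}

\begin{remark}
Some restriction on $b$ is needed in Theorem \ref{ThmReg}. We have
$g''=-\la^4(xy-\la^3yx)^2$, so $E(\la,b)$ is not a domain for
$b=-\la^3-\la^5$.
\end{remark}

\section{The cyclic equation}

Let $\rho$ be the operator which moves the first letter of a word to the end.
For $\la$ with $\la^7=1$ we consider the {\it cyclic equation}
\begin{equation}\label{Cyc}
\sum_{i=0}^6\la^i\rho^i(fg)=0 .
\end{equation}
It is linear in $g$. It always has the {\it trivial solutions}
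$g=\ell f-\la^4f\ell$ with $\ell$ in $V$, since $\rho^4(f\ell f)=ff\ell$.

The following is a compact form of the Stasheff identities used in \cite{LPWZ}.
For $\la=1$ it is the master equation for a four-dimensional potential, see
\cite{VdB}.

\begin{proposition}\label{PropCyc}
Let $A$ be regular of type $(12221)$ with scalar Nakayama automorphism, and
suppose $f$ is not a cube. Then there is a $\la$ with $\la^7=1$, such that the
Nakayama automorphism acts on $V$ by $\la^{\pm1}$, and such that (\ref{Cyc})
holds after adding an element of $Vf+fV$ to $g$.
\end{proposition}

\begin{proof}
We use the $A_\infty$-structure on $\Ext_A^*(k,k)$ in its dual form, the
minimal model of $A$. This is a free differential graded algebra
quasi-isomorphic to $A$. Its generators in homological degree $n$ are a basis
of $\Tor_{n+1}^A(k,k)$, and the quadratic part of its differential is dual, up
to signs, to the Yoneda product. By (\ref{Res}) the generators are $x_1=x$ and
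$x_2=y$ in degree $0$, elements $\xi,\eta$ in degree $1$ with $d\xi=f$ and
$d\eta=g$, elements $\omega_1,\omega_2$ in degree $2$ and weight $6$, and
$\tau$ in degree $3$ and weight $7$.

\medskip
{\it Step 1.} The Yoneda algebra is Frobenius \cite[Thm. 1.8]{LPWZ}. For a
suitable choice of the $\omega_i$ we therefore have
\[ d\tau=\sum_i\bigl(x_i\omega_i-\omega_i\mu(x_i)\bigr)+\alpha\xi\eta
 +\beta\eta\xi+\ell_1\xi\xi+\xi\ell_2\xi+\xi\xi\ell_3 \]
with $\mu$ in $GL(V)$, $\alpha\beta\neq0$, and the $\ell_i$ in $V$. The last
map in the bimodule resolution of $A$ given by the minimal model sends $\tau$
to $\sum(x_i\omega_i-\omega_i\mu(x_i))$. Dualizing, we see that the Nakayama
automorphism acts on $V$ by $\mu^{\pm1}$. So $\mu$ is a scalar $\la$.

Adding multiples of $\xi\xi$ to the $\omega_i$ we make $\ell_3=0$. Adding an
element of $V\xi$ to $\eta$ we then make $\ell_1=0$. Rescaling we get
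$\alpha=1$.

\medskip
{\it Step 2.} Put $e_i=d\omega_i$. The equation $d^2\tau=0$ reads
\begin{equation}\label{Dtau}
\sum_i(x_ie_i-\la e_ix_i)=\xi g-f\eta-\beta(g\xi-\eta f)-f\ell_2\xi+\xi\ell_2f .
\end{equation}
Apply the linear map sending $u\zeta v$ to $\la^{\deg u}\zeta vu$, for words
$u,v$ in $x,y$ and $\zeta$ in $\{\xi,\eta\}$. It kills the left side. The terms
with $\eta$ give $\beta=\la^3$, and those with $\xi$ then give
\[ (1-\la^7)g=\la^4f\ell_2-\ell_2f . \]
Since $g$ is not in $Vf+fV$ we get $\la^7=1$. Since $f$ is not a cube we get
$\ell_2=0$.

\medskip
{\it Step 3.} Equation (\ref{Dtau}) determines the $e_i$, as one sees by
looking at the terms with the most letters to the left of $\xi$ or $\eta$. Let
\[ W=\sum_{i=0}^2\la^i\rho^i(f\eta)+\sum_{i=0}^3\la^{3+i}\rho^i(g\xi). \]
Every word in $W$ starts with $x$ or $y$, and
\[ (1-\la\rho)W=f\eta-\la^3\eta f+\la^3g\xi-\xi g . \]
Hence $\sum x_ie_i=-W$. Since $de_i=0$ we get $dW=0$, which is (\ref{Cyc}).
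\end{proof}

\section{Results on the roots of $\Phi$}

In this section $f$ and $g$ are any tensors satisfying (\ref{Cyc}), and $P$ is
a simple root of $\Phi$. We put $\nu=\la^4$, so $\nu^2=\la$.

\subsection{Linear parts}

Choose the basis with $y(P)=0$. We turn a tensor into a polynomial by replacing
$x$ with $1$, and $y$ in position $i$ with $u_i$. Then (\ref{Cyc}) becomes
\begin{equation}\label{CycU}
\sum_{j\in\mathbb{Z}/7}\la^{-j}f(u_j,u_{j+1},u_{j+2})\,
 g(u_{j+3},\ldots,u_{j+6})=0 .
\end{equation}
Let $a_0u_0+a_1u_1+a_2u_2$ be the linear part of $f$, and put
\[ F(z)=F_P(z)=a_0+a_1z+a_2z^2 . \]
Up to a scalar this does not depend on the basis, and $F(1)\neq0$ since the
root is simple. When $g(P)=0$, we define $G(z)$ in the same way from the linear
part of $g$. The tangent space of $\Gamma$ at $(P,\ldots,P)$ is then the kernel
of the Sylvester matrix of $F$ and $G$, taken with formal degrees $2$ and $3$.
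In particular
\begin{equation}\label{Mult}
m(P)\geq 3\ \text{ if $G$ lies in the span of $F$ and $zF$.}
\end{equation}

\begin{lemma}\label{LemLin}
a. If $g(P)\neq0$, then $F(\la)=0$.

b. If $g(P)=0$ and $F(\nu)\neq0$, then $G=(z-\nu)H$. Either $H$ is a scalar
multiple of $F$, or $F$ and $H$ span the same space as $z^2+\la$ and $z$.

c. If $g(P)=0$ and $F=a_2(z-\nu)(z-\beta)$ with $a_2\beta\neq0$, then
$G(\beta)=0$.
\end{lemma}

\begin{proof}
Change variables by $u_j=\sum c_ss^j$, where $s$ runs over the seventh roots of
unity. The linear part of (\ref{CycU}) is $7c_\la F(\la)g(P)$, which gives a.

Suppose $g(P)=0$, and write $s'=\la/s$. The quadratic part of (\ref{CycU})
gives
\begin{equation}\label{Quad}
s'^3F(s)G(s')+s^3F(s')G(s)=0\quad\text{when } s^7=1 .
\end{equation}
Note that $s'^3(s'-\nu)=-s^3(s-\nu)$ for these $s$.

In case b, taking $s=\nu$ shows that $G=(z-\nu)H$ with $H$ of degree at most
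two. Then (\ref{Quad}) says that $F(z)H(\la/z)-F(\la/z)H(z)$ vanishes at the
seventh roots of unity. The exponents of this Laurent polynomial lie between
$-2$ and $2$, so it is zero. Thus $H/F$ is a rational function of $z+\la/z$. It
has degree at most two in $z$, so it is a constant or a M\"obius function of
$z+\la/z$. This gives b.

In case c, equation (\ref{Quad}) says that
\[ z^2(z-\beta)\,G(\la/z)=\la\,(\la/z-\beta)\,G(z) \]
at the six roots of unity $s\neq\nu$. The exponents lie between $-1$ and $3$,
so this is an identity. Putting $z=\beta$ gives $G(\beta)=0$ unless
$\beta^2=\la$. In that case we cancel $z-\beta$ and get
$z^3G(\la/z)=-\beta^3G(z)$, and again $G(\beta)=0$.
\end{proof}

\subsection{Roots of multiplicity two}

\begin{lemma}\label{LemTwo}
Suppose $\la\neq1$, $m(P)\leq2$, and that we are in case c of Lemma
\ref{LemLin}. Then $\beta$ is $\la^5$, $\la^2$, or $-\la^2$.
\end{lemma}

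\begin{proof}
Assume $\beta\neq\pm\la^2$, that is $\beta^2\neq\nu$. Since $\beta$ is not $0$
or $1$, we have $F(\beta^2)\neq0$. Let $f_2$ and $g_2$ be the values of the
quadratic parts of $f$ and $g$ at $u_i=\beta^i$, and put
\begin{equation}\label{Kappa}
\gamma=-f_2/F(\beta^2),\qquad \kappa=g_2+\gamma\, G(\beta^2).
\end{equation}
Let $u_j=\beta^j\eps+\gamma\beta^{2j}\eps^2$ for $0\leq j\leq5$. Modulo
$\eps^3$ we then have
\[ f(u_j,u_{j+1},u_{j+2})\equiv0,\qquad
   g(u_j,\ldots,u_{j+3})\equiv\kappa\beta^{2j}\eps^2 . \]
If $\kappa$ were zero, the local ring of $\Gamma$ would map onto
$k[\eps]/(\eps^3)$. So $\kappa\neq0$.

Insert these values in (\ref{CycU}), leaving $u_6$ free. Only the terms
$j=4,5,6$ contribute to the two coefficients we now compute. The coefficient of
$u_6\eps^2$ gives
\[ a_2+a_1\beta^2\la^{-1}+a_0\beta^4\la^{-2}=0, \]
that is $F(\la/\beta^2)=0$. Now $\la/\beta^2\neq\nu$ by our assumption, so
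$\beta^3=\la$. For $u_6=0$ the coefficient of $\eps^3$ gives
\[ (a_0\beta^4+a_1\beta^5)+\la^{-1}\beta^2(a_0\beta^5+a_2)
 +\la^{-2}\beta^4(a_1+a_2\beta)=0 . \]
Using $a_0=a_2\nu\beta$, $a_1=-a_2(\nu+\beta)$ and $\beta^3=\la$, this becomes
$(\la^2\beta-1)(\beta-\nu)=0$. Since $\nu^3\neq\la$ we get $\beta=\la^5$.
\end{proof}

\subsection{Summing over the roots}

\begin{lemma}\label{LemSum}
If $\Phi$ has three distinct roots, then
\[ \sum_P F_P(z)/F_P(1)=1+z+z^2 . \]
\end{lemma}

\begin{proof}
Choose the basis so that no root has $x=0$. Then $\Phi(u)=f(u,u,u)$ is a cubic
polynomial. The coefficient of $z^i$ in $F_P$ is the value at $P$ of the
quadratic polynomial $(\partial f/\partial u_i)(u,u,u)$, which has the same
leading coefficient as $\Phi$. Also $F_P(1)=\Phi'(P)$. The claim is now
Lagrange's interpolation formula.
\end{proof}

\begin{proposition}\label{PropRoots}
Suppose $\la\neq1$ and that $f,g$ are in general position. Then there are two
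distinct roots $P_1$ and $P_2$ of $\Phi$, at both of which $g$ vanishes, such
that $a_0=\la a_2$ at $P_1$, and $F_{P_2}$ is a multiple of
$(1-\la^2z)(1-\la^3z)$.
\end{proposition}

\begin{proof}
Put $\varphi(P)=F_P(\la)/F_P(1)$. If $g(P)\neq0$, then $\varphi(P)=0$. If
$g(P)=0$ and $F(\nu)\neq0$, then $a_0=\la a_2$ by Lemma \ref{LemLin}.b and
(\ref{Mult}). This gives $\varphi(P)=\la$, since
\[ F(\la)-\la F(1)=(1-\la)(a_0-\la a_2). \]
In the remaining case $F$ has the root $\nu$ and a second root $\beta$,
possibly $0$ or $\infty$, and $\varphi(P)=-\nu(\la-\beta)/(1-\beta)$. By Lemma
\ref{LemTwo} the possibilities are
\[ \begin{array}{c|ccccc}
\beta & \la^5 & \la^2 & -\la^2 & 0 & \infty\\ \hline
\varphi(P) & 1+\la^2 & \la+\la^3+\la^6 & \la-\la^3-\la^6 & -\la^5 & -\la^4
\end{array} \]
Consider these five values, and also $0$ and $\la$, as integer polynomials in
$\la$ of degree at most six. By Lemma \ref{LemSum} the polynomial
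$\sum\varphi(P)-(1+\la+\la^2)$ is an integer multiple of
$1+\la+\cdots+\la^6$. The sum of its coefficients lies between $-6$ and $6$, so
it is the zero polynomial. The constant term shows that the value $1+\la^2$
occurs exactly once. The coefficient sums of the other two values add up to
$1$, so these values are $0$ and $\la$.
\end{proof}

\section{Solving the cyclic equation}

Let $\la\neq1$, put $\sigma=\la^2+\la^3$, and let
\begin{equation}\label{Fbc}
f=xyy-\sigma\, yxy+\la^5yyx+c\,(xxy+\la\,yxx)+b\,xyx,\qquad (b,c)\neq(0,0).
\end{equation}
By adding trivial solutions to $g$ we may always make the coefficients of
$xyyy$ and $xxyy$ zero. This does not change those of $x^4$ and $y^4$.

\begin{proposition}\label{PropSolve}
Let $g$ have zero coefficients at $x^4$, $y^4$, $xyyy$ and $xxyy$.

a. If $c=0$ and (\ref{Cyc}) holds, then $g$ has no term with exactly one $y$.

b. If $c=1$, then (\ref{Cyc}) holds if and only if $g$ is a scalar multiple of
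(\ref{Eg}).
\end{proposition}

\begin{proof}
The coefficient of a word $w_0\cdots w_6$ in (\ref{Cyc}) is
\[ \sum_{j\in\mathbb{Z}/7}\la^{-j}f_{w_jw_{j+1}w_{j+2}}\,
 g_{w_{j+3}\cdots w_{j+6}} . \]
So there is one equation for each of the twenty cyclic words. The four with at
most one $x$ or at most one $y$ are trivial. We go through the other sixteen.

\medskip
{\it Step 1.} The word $xxyyyyy$ gives $g_{yyyx}=0$, and then $xyxyyyy$ gives
$g_{yyxy}=-\la^2g_{yxyy}$. The equation for $xyyxyyy$ now holds. The word
$xxxyyyy$ gives $g_{yyxx}=0$.

\medskip
{\it Step 2.} Put $d_0=g_{xxxy}+\la^2g_{yxxx}$ and
$d_1=g_{xxyx}+\la^3g_{xyxx}$. The words $yyxxxxx$ and $yxyxxxx$ give $cd_0=0$
and $bd_0+cd_1=0$. So $d_0=0$ and $cd_1=0$. The word $yyyxxxx$ gives
$\la^3g_{xxxy}+g_{yxxx}=0$, and so $g_{xxxy}=g_{yxxx}=0$. Then $yxxyxxx$ gives
$(b+\la^4c)d_1=0$, whence $d_1=0$.

The eight equations so far are thus equivalent to $g$ having the form
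\[ B(yxyy-\la^2yyxy)+p\,yxxy+q\,xyyx+r\,yxyx+s\,xyxy+D(xyxx-\la^3xxyx). \]
The word $yyxyxxx$ gives $D+c(\la^4q+\la r)=0$, which proves a.

\medskip
{\it Step 3.} Let $c=1$. The last eight equations are
\begin{align*}
xxyxyyy:&\quad \la^4p+s+\la^2B=0,\\
xyxxyyy:&\quad \la^4r+p-B=0,\\
xxyyxyy:&\quad (1-\la^4)B+(1+\la^6)(q-p)=0,\\
yyxyxxx:&\quad \la^4q+\la r+D=0,\\
xyxyxyy:&\quad (\la+\la^2)q+\la^6r+\la^4s=0,\\
yxyyxxx:&\quad \la^3q+\la^6s-D=0,\\
yyxxyxx:&\quad (\la^5-\la^4)D+(1+\la^2)p+\la^4bq=0,\\
yxyxyxx:&\quad (\la-1)\sigma D+b(\la^6p+\la r+\la^4s)+\la^4r+\la^2s=0 .
\end{align*}
Write $B=(1+\la)n$. The first four say that
\begin{align*}
p&=q+\la(1-\la^4)n, & r&=\la(1+\la^2)n-\la^3q,\\
D&=-\la^2(1+\la^2)n, & s&=-\la^3(1+\la^2)n-\la^4q,
\end{align*}
that is $g=ng'+qg''$. The fifth and sixth then hold. The left sides of the last
two become $\la^4\Delta$ and $-(\la+\la^4-\la^6)\Delta$, where
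\[ \Delta=(b+\la^3+\la^5)\,q-\la(1-\la)(1+\la^2)^2\,n . \]
For the last one we use $(1+\la^2)(\la+\la^4-\la^6)=\la^3+\la^4$. This proves
b.
\end{proof}

\section{Proof of Theorem \ref{ThmClass}}

Since $\Phi$ has distinct roots, $f$ is not a cube. By Proposition
\ref{PropCyc} we may assume that (\ref{Cyc}) holds. First we do the case where
the Nakayama automorphism is not the identity.

\begin{proof}[Proof of Theorem \ref{ThmClass}, the case $\la\neq1$]
Choose the basis so that the roots $P_1$ and $P_2$ of Proposition
\ref{PropRoots} are $y=0$ and $x=0$. After scaling, $f$ has the form
(\ref{Fbc}), and $g$ has no terms $x^4$ or $y^4$. Adding trivial solutions, we
are in the situation of Proposition \ref{PropSolve}. If $c=0$, then $G=0$ at
$P_1$, which contradicts (\ref{Mult}). So we may rescale $x$ to get $c=1$, and
then $A=E(\la,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmClass}, the case $\la=1$]
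The cyclic equation now says that $fg\equiv0$ modulo the span of the
commutators. Call a tensor {\it even} or {\it odd} if reversal of words fixes
it or changes its sign.

\medskip
{\it Step 1.} Since $F(1)\neq0$, Lemma \ref{LemLin} and (\ref{Mult}) give
$g(P)=0$ and $a_0=a_2$ at each root. By Lemma \ref{LemSum} we have $a_0\neq0$
at some root. Put this root at $y=0$ and another at $x=0$. Then
\[ f=a_0(xxy+yxx)+a_1xyx+a_0'(xyy+yyx)+a_1'yxy , \]
so $f$ is even. The even and odd parts $g^+$ and $g^-$ of $g$ therefore both
solve the cyclic equation.

\medskip
{\it Step 2.} We show that $g^+=0$. By Lemma \ref{LemLin} it vanishes at each
root, and its polynomial $G$ there is $(z-1)H$ with $H$ in the span of $z^2+1$
and $z$. So reversing the coefficients of $G$ changes its sign. Since $g^+$ is
even, $G=0$. The roots $y=0$ and $x=0$ now give
\[ g^+=e(yyxx+xxyy)+r(yxyx+xyxy)+p\,yxxy+q\,xyyx , \]
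and the third root gives $p=q=-(e+r)$. The word $yyyxxxx$ gives $2a_0e=0$. The
word $yyxxyxx$ then gives $(2a_0+a_1)p=0$, where $2a_0+a_1=F(1)\neq0$. So
$g^+=0$.

\medskip
{\it Step 3.} The odd quartics form a space of dimension six. For odd $g$, the
equation for the word $yyxyxxx$ is
\[ (a_0'-a_1')g_{yxxx}+a_0'g_{xyxx}+a_1g_{xxyy}+a_0g_{yxyx}=0 . \]
It involves a coefficient with one $y$, and none with three. The equation with
$x$ and $y$ interchanged is therefore independent of it. So the odd solutions
form a space of dimension at most four.

\medskip
{\it Step 4.} An even cubic is the sum of a symmetric tensor and a Lie element.
If $f$ is symmetric, then $f=\ell_1^3+\ell_2^3$ for a basis $\ell_1,\ell_2$ of
$V$, and $\ell_1^3$ is nonzero and central in $A$. Otherwise we choose a new
basis such that $f=f_0+[y,[y,x]]$ with $f_0$ symmetric. Choose a symmetric
$h_0$ such that $xf_0+yh_0$ is a symmetric tensor, and put $h=h_0+[x,[x,y]]$.
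Then
\[ [x,f]+[y,h]=0 . \]
The four quartics $[x,f]$, $[y,f]$, $[x,h]$, $[x,y^3]$ are odd. They are
solutions: the first two are trivial solutions, and for $h'=h$ or $h'=y^3$ we
have $f[x,h']\equiv[f,x]h'=[y,h]h'\equiv0$.

They are also linearly independent. Indeed, suppose
$\alpha[y,f]+[x,h']=0$ with $h'$ a combination of $f,h,y^3$. The coefficient of
$yxyy$ is $\alpha(f_{xyy}-f_{yxy})=3\alpha$, so $\alpha=0$. Then $h'$ is a
multiple of $x^3$, and comparing Lie parts shows that the combination is
trivial.

By Step 3 we may therefore assume that $g=[x,h']$ with $h'$ a combination of
$h$ and $y^3$. Since $[y,h']$ is a multiple of $[x,f]$, the element $h'$ is
central in $A$. It is nonzero in $A$ since $g$ is not in $Vf+fV$.
\end{proof}

\begin{remark}
When $T/(f,h)$ is regular, $T/(f,[x,h])$ is the Calabi-Yau central extension of
\cite[Cor. 1.2]{CKS}. For general $f_0$ and $h_0$ its relations are in general
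position, so case a occurs. In fact, at a root $u=y/x\neq0,\infty$ we have
$G=(z-1)H$ with $H$ the linear part of $h$. Adding $y^3$ to $h_0$ changes $H$
by $u^2(1+z+z^2)$, and $F$ is not a multiple of this. So in general $F$ and $G$
are coprime and $m(P)=1$.
\end{remark}

\section{Proof of Theorem \ref{ThmReg}}

Let $(\OO,\mm)$ be a valuation ring showing that $b$ is admissible, and let
$\bar k$ be its residue field. Note that $\la\equiv1$ modulo $\mm$. Let $\cA$
be the $\OO$-algebra with generators $x,y$ and relations (\ref{Ef}) and
(\ref{Eg}), and let $\bar A=\cA\te\bar k$. A priori $\cA$ need not be flat.

\subsection{Reduction modulo seven}

\begin{lemma}\label{LemBar}
The algebra $\bar A$ is a noetherian domain, regular of type $(12221)$.
\end{lemma}

\begin{proof}
We work over $\bar k$. There $g$ is a nonzero multiple of
\[ g_0=yxyy-yyxy+yxyx-xyxy+xxyx-xyxx . \]
The cubic relation and an auxiliary element $h$ are
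\begin{align*}
f&=xyy-2yxy+yyx+xxy+xyx+yxx,\\
h&=xxy-2xyx+yxx+x^3-y^3 .
\end{align*}
Expanding, one finds
\[ [x,f]+[y,h]=0,\qquad [x+y,f]-[x,h]=3g_0 . \]
So $\bar A=T/(f,[x,h])$, the element $h$ is central in $\bar A$, and the
quotient by it is $R=T/(f,h)$. We have $(f,h)^t=M(x,y)^t$ and $(x,y)M=(f,h)$
for
\[ M=\begin{pmatrix} xy+yx+yy & xx+xy-2yx\\ xx-2xy+yx & xx-yy\end{pmatrix}. \]
The four entries of $M$ are linearly independent, so they have no common zero
in $\PP^1\times\PP^1$. Thus $R$ is a nondegenerate standard algebra. By
\cite[Thms. 1 and 8.1]{ATV1} and \cite[Thm. 3.9]{ATV2} it is a noetherian
domain, regular of dimension three, with Hilbert series
$1/(1-t)^2(1-t^2)$. In particular it is $3$-Koszul, and if $L$ is the span of
$f$ and $h$, then $(V\te L)\cap(L\te V)$ is spanned by $w=xf+yh=fx+hy$.

We now use the PBW-theorem for $N$-Koszul algebras, \cite[Thm. 1.1]{FV} and
\cite{BG}. For a linear form $\alpha$ on $L$, it says that the algebra $U$ with
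relations $r+\alpha(r)$, $r\in L$, has associated graded algebra $R$ if and
only if $(1\te\alpha-\alpha\te1)(w)=0$. This holds for $U=T/(f,h-1)$. The
algebra $U$ is a $\mathbb{Z}/3$-graded quotient of $\bar A$, and the image of
$\bar A_n$ in it contains the images of $\bar A_{n-3},\bar A_{n-6},\ldots$.
Hence
\[ \dim\bar A_n\geq\sum_{i\geq0}\dim R_{n-3i} . \]
Since $\bar A/(h)=R$ this is an equality, and $h$ is not a zero divisor. (This
is also a case of the main theorem of \cite{CKS}.) So $\bar A$ is a noetherian
domain, regular of dimension four, see \cite[Section 2]{CKS}. Its Hilbert
series is $1/(1-t)^2(1-t^2)(1-t^3)$. It has two generators, so it is of type
$(12221)$ by \cite[Prop. 1.4]{LPWZ}.
\end{proof}

\subsection{Lifting the resolution}

\begin{lemma}\label{LemLift}
Each $\cA_n$ is a free $\OO$-module, and $A=\cA\te k$ is a noetherian domain,
regular of type $(12221)$.
\end{lemma}

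\begin{proof}
Write $f=\sum x_if_i$ and $g=\sum x_ig_i$, and let $I$ be the ideal $(f,g)$ in
$\OO\langle x,y\rangle$. By Proposition \ref{PropSolve}.b the cyclic equation
holds. Its terms with $i\neq0,3$ lie in $VIV$, and so $fg+\la^3gf$ lies in
$VIV$. Removing the first letter we get $f_ig+\la^3g_if\in IV$. We therefore
have a complex of left modules
\[ K:\quad 0\to\cA\tau\to\cA\omega_1\oplus\cA\omega_2\to\cA\xi\oplus\cA\eta
 \to\cA\te V\to\cA , \]
where $\tau\mapsto\sum x_i\omega_i$, $\omega_i\mapsto f_i\eta+\la^3g_i\xi$, and
the last two maps come from the presentation of $\cA$.

The reduction of $K$ is the minimal resolution of $\bar k$ over $\bar A$. To
see this compare with (\ref{Res}), which applies by Lemma \ref{LemBar}. The
reductions of $f_1$ and $f_2$ are linearly independent, so the images of the
$\omega_i$ span the two-dimensional space of minimal syzygies in degree six.
The image of $\tau$ is nonzero, so it is the generator of the next syzygy
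module.

Over a local ring, a bounded complex of finite free modules whose reduction is
exact except at the right end is itself exact except there, and its last
cokernel is free. Apply this to the degree $n$ part of $K$ with the term
$\cA_n$ omitted, where $n\geq1$. Its terms are free by induction on $n$, and
its last cokernel is $\cA_n$. So $\cA_n$ is free and $K$ resolves $\OO$. The
same fact applies in each degree to $\operatorname{Hom}_{\cA}(K,\cA)$, and
lifts the Gorenstein condition from $\bar A$. Tensoring with $k$ we see that
$A$ is regular of type $(12221)$.

Every nonzero element of $A$ has a scalar multiple in $\cA$ with nonzero
reduction, so $A$ is a domain. Let $J$ be a graded one-sided ideal of $A$. Then
$\cA_n/(J\cap\cA_n)$ is finitely generated and torsion free over a valuation
ring, hence free. So the reduction of $J\cap\cA$ is an ideal of $\bar A$, on
the same side, with the same Hilbert function as $J$. Ascending chains of such
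$J$ therefore stop, and $A$ is noetherian.
\end{proof}

\subsection{The final proofs}

\begin{proof}[Proof of Theorem \ref{ThmReg}]
We use the coefficients $B,D,p,q,r,s$ of Section 4. They all lie in $\OO$, and
$B$ and $D$ are units.

\medskip
{\it Step 1. The multiplicities.} We have
\[ \Phi=xy\bigl((1+\la+b)x+(1-\la^2)(1-\la^3)y\bigr), \]
with three distinct roots. Let $P_1$ be $y=0$, let $P_2$ be $x=0$, and let
$P_0$ be the third one. At $P_0$, with $u=y/x$, the value of $g$ is
\[ u\bigl(D(1-\la^3)+(p+q+r+s)u+B(1-\la^2)u^2\bigr). \]
If $1-\la$ has valuation $1$, then $u$ has valuation $-2$. The last term in the
bracket has valuation $-3$ and the others at least $-2$. So $m(P_0)=0$.

At $P_1$ we have $F=\la+bz+z^2$ and $G=Dz(1-\la^3z)$. Since $F(\nu)\equiv3$,
the Sylvester matrix is invertible and $m(P_1)=1$.

At $P_2$ we have $F=(1-\la^2z)(1-\la^3z)$ and $G=Bz(1-\la^2z)$. The tangent
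space is the line spanned by $(\beta^j)$, with $\beta=\la^5$. Suppose
$m(P_2)\geq3$. Then the equations of $\Gamma$ have a solution
$u_j=\beta^j\eps+w_j\eps^2$ modulo $\eps^3$. With the notation (\ref{Kappa}),
the equations from $f$ give $w_j=\gamma\beta^{2j}+c_1\beta^j+c_2\nu^j$. Those
from $g$ give $\kappa\beta^{2j}+c_2G(\nu)\nu^j=0$ for $j=0,1$, and so
$\kappa=0$. But
\[ \kappa=g_2-f_2B\la^3/(1-\la^6), \]
where $g_2$ is in $\OO$ and $f_2=\beta+b\beta^2+\la\beta^3$ is a unit. So
$\kappa$ is not even in $\OO$, and we conclude that $m(P_2)=2$. Together with
Lemma \ref{LemLift} this proves a.

\medskip
{\it Step 2. Automorphisms.} A graded isomorphism between two of our algebras
respects the roots and their multiplicities. So it is diagonal in $x,y$, and
(\ref{Ef}) shows that it is a scalar and that the parameters agree. In
particular the Nakayama automorphism is scalar. It is not the identity, since
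then Proposition \ref{PropCyc} and Lemma \ref{LemLin}.a would give $g(P_0)=0$.
So it has order seven by Proposition \ref{PropCyc}. This proves b.

\medskip
{\it Step 3. Two properties of $f$.} Write
$f=xL_x+yL_y=R_xx+R_yy$. We claim that $L_x,L_y,R_x,R_y$ are linearly
independent. The word $xx$ occurs only in $L_y$ and $R_y$, the word $yy$ occurs
only in $L_x$ and $R_x$, and
\begin{align*}
L_y-\la R_y&=-(\la+\la^2+\la^3)(xy-\la^2yx),\\
\la^5L_x-R_x&=(\la^5-b)\,xy+(\la^5b-\la)\,yx .
\end{align*}
These two are dependent only if $\la^2(1+\la+\la^2)b=1$, which fails modulo
$\mm$.

We also claim that $f(P,\cdot,P)\neq0$ for all $P$. Its two coefficients at
$P=(X:Y)$ are $Y((1+\la)X-\sigma Y)$ and $X(bX+(1+\la^5)Y)$. They have a common
zero only if $b=0$ or $(1+\la)(1+\la^5)+\sigma b=0$, and both fail modulo
$\mm$.

\medskip
{\it Step 4. Normal elements.} Let $h$ be a tensor whose image in $A$ is
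nonzero and normal. Since $A$ is a domain, $h$ induces a graded automorphism.
So there is a scalar $\chi\neq0$ with $h\ell=\chi\ell h$ in $A$ for all $\ell$
in $V$.

If $h$ has degree two, the tensors $h\ell-\chi\ell h$ are multiples of $f$, so
one of them with $\ell\neq0$ is zero. Then $h$ is a multiple of $\ell^2$ and
$\chi=1$. So $f$ is a multiple of $[\ell^2,\ell']$ for some $\ell'$, and
$\Phi=0$, which is false. Squaring, this also excludes degree one.

Let $h$ have degree three. Modulo $Vf+fV$ the tensors $h\ell-\chi\ell h$ are
multiples of $g$. So for some $\ell\neq0$ we have
\begin{equation}\label{Norm}
h\ell-\chi\ell h=\ell_1f+f\ell_2 \quad\text{in } T.
\end{equation}
Contract the first and last factors with the zero $P$ of $\ell$. By the first
claim in Step 3 we get $\ell_i=\alpha_i\ell$ for scalars $\alpha_i$. Then
$(h-\alpha_2f)\ell=\ell(\chi h+\alpha_1f)$, so there is a quadric $e\neq0$ with
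$h-\alpha_2f=\ell e$ and $\chi h+\alpha_1f=e\ell$. Hence $e\ell-\chi\ell e$ is
a multiple of $f$. It is zero by the second claim in Step 3. So $\chi=1$, and
$h$ is a multiple of $\ell^3$ modulo $f$.

Take $\ell'$ independent of $\ell$, and write $[h,\ell']$ as a multiple of $g$
modulo $Vf+fV$. Evaluating at $P_0$ shows that the multiple is zero. So
(\ref{Norm}) holds for $\ell'$ also, and $h$ is a multiple of $\ell'^3$ modulo
$f$. Then $f$ is a combination of $\ell^3$ and $\ell'^3$, which contradicts the
first claim in Step 3.

\medskip
{\it Step 5. Ore extensions.} Suppose $A=S[t;\psi,\delta]$ is a graded Ore
extension. Then $t$ has degree one, since otherwise $S$ contains $A_1$. So
$S_1,\ldots,S_4$ have dimensions $1,2,3,4$. Choose a new basis of $V$ with
$y=t$ and $x$ in $S_1$, and let $e=yx-\psi(x)y$, which lies in $S_2$. There are
no quadratic relations, so $x^2,e$ is a basis of $S_2$. A linear relation among
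$x^3,xe,ex$ would make $x^2$ a factor of $\Phi$, so these are a basis of $S_3$.
The cubic relation is then $ye-\psi(e)y-\delta(e)$, and $T/(f)$ is an Ore
extension of the free algebra on $x$ and $e$.

The five monomials of degree four in $x$ and $e$ are thus independent in
$T/(f)$, but they are dependent in $S_4$. So we may choose $g$ in their span.
At the root $x=0$ we then have $g(P)=0$ and $G=0$. By (\ref{Mult}) this
contradicts Step 1, and c is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorOpen}]
Consider the pairs $(f,g)$ in general position such that the three polynomials
$F_P/F_P(1)$ are distinct, and $g(P)\neq0$ for some root $P$. These conditions
are open. For general position this is because $m(P)\leq2$ can be tested modulo
the cube of the maximal ideal. They hold for $E(\la,b)$, by Step 1 above and
since the values of $F_P(\la)/F_P(1)$ are $0$, $\la$ and $1+\la^2$.

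If such a pair defines a regular algebra of type $(12221)$, its Nakayama
automorphism fixes each of the three roots and so is scalar. It is not the
identity, by Proposition \ref{PropCyc} and Lemma \ref{LemLin}.a. So we are in
case b of Theorem \ref{ThmClass}.
\end{proof}

\end{document}
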